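\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\roman*.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CPM}{\mathsf{CPM}}
\newcommand{\fbk}{\mathsf{fbk}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Stab}{Stab}
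\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{Axiomatising Infinite Quantum Behaviour:\\
a completeness dichotomy for the ZX-calculus with delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding delays to the ZX-calculus lets a finite diagram describe an infinite, translation-invariant quantum process. Comfort and de Felice gave such diagrams a semantics, their \emph{behaviour}, and left open whether it has a complete axiomatisation. We settle this question for every fragment of the qubit calculus generated by the stabiliser maps and finitely many algebraic matrices, with or without discarding, on lattices of every dimension. An effective complete axiomatisation exists in exactly two cases: the fragment is stabiliser, or there is one delay and no discarding. In both cases it suffices to add the same two simulation rules to the naturality of the delay, and equality of behaviours is decidable. In every other case the valid equations are not recursively enumerable. The case without discarding rests on a fundamental theorem for matrix product states which assumes neither normality nor semisimplicity.
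\end{abstract}

\section{Introduction}

Convolutional codes, quantum channels with memory, matrix product states and topological codes are all obtained by repeating a finite pattern indefinitely. Such a pattern can be drawn in the ZX-calculus \cite{CD} with one extra generator for each direction of repetition: a \emph{delay}, which connects each copy of the pattern to the next. Without delays, the calculus is known to be complete, so that any two diagrams with the same meaning can be rewritten into each other. With delays, an equation makes a claim about infinitely many finite networks at once. This paper answers the resulting question:
\[
\textit{Which equalities between infinite quantum processes have finite proofs?}
\]

We work in the semantics of Comfort and de Felice \cite{CdF}, who interpret the ZX-calculus with a natural delay in a category of behaviours. They pose the completeness problem for this interpretation in \cite[\S~7]{CdF}.

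\paragraph{What is being compared?}
To observe a periodic network, we cut out a finite window and discard the severed wires. The support of the resulting completely positive map records which events are possible in that window. Two diagrams have the same behaviour when each constraint seen in a window of one is enforced by some window of the other. Behaviour is therefore about possibility rather than probability. For a stabiliser network it amounts to the group of local stabilisers. For a matrix product state it amounts to the local support spaces, from which parent Hamiltonians are built.

\paragraph{What is a proof?}
Our positive results use one explicit system, the \emph{simulation calculus}. It consists of the laws of diagrams without delays, the naturality of the delays, and two rules for each direction, which compare two feedback loops through a map between their memories. Our negative results apply to every \emph{effective} system, meaning one whose theorems are recursively enumerable. This allows infinite axiom schemes, induction principles and auxiliary generators.

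\paragraph{Our results.}
Theorem~\ref{thm:main} gives the following classification, where $d$ is the number of delays.
\begin{center}
\begin{tabular}{c|ccc}
& stabiliser & non-stabiliser, pure & non-stabiliser, with discarding\\ \hline
$d=1$ & complete, decidable & complete, decidable & not axiomatisable\\
$d\ge2$ & complete, decidable & not axiomatisable & not axiomatisable
\end{tabular}
\end{center}
It combines four results.
\begin{enumerate}
\item \emph{Stabiliser completeness in every dimension.} (Theorem~\ref{thm:stab}) The simulation calculus derives every valid inequality between stabiliser diagrams on $\Z^d$, including those with post-selection and discarding.
\item \emph{Exact universality.} (Proposition~\ref{prop:univ}) Any one non-stabiliser linear map generates, together with the stabiliser maps, all matrices over a field.
\item \emph{A fundamental theorem, and pure completeness.} (Theorems~\ref{thm:fund} and~\ref{thm:pure}) After an elementary reduction of $A$, the local spaces of a matrix product tensor $A$ lie in those of $B$ exactly when $A$ is a subquotient of $B\otimes J$ for a single matrix $J$. Hence the simulation calculus is complete for the universal pure ZX-calculus with one delay.
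\item \emph{Impossibility elsewhere.} (Theorem~\ref{thm:undec}) With discarding, undecidability already arises from classically controlled stabiliser operations on one qubit of quantum memory.
\end{enumerate}

\paragraph{Related work.}
The closest result is the delayed stabiliser calculus of Comfort and de Felice \cite{CdF2}, which has one delay and qudits of odd prime dimension. They associate an infinite stabiliser group to each behaviour, but their completeness theorem concerns a second semantics, in generating tableaux. Carette, de Visme and Perdrix \cite{CVP} treat initialised quantum streams by coinduction. Fong, Rapisarda and Soboci\'nski \cite{FRS} axiomatise linear time-invariant behaviours on $\Z$.

Forward and backward simulations come from automata theory \cite{LV}. Carette et al.\ \cite{CVDLM} prove a diagrammatic simulation principle complete for finite transducers on bi-infinite words, and propose extending it to quantum processes. Our rules are inequational versions of this idea. Our stabiliser proof also uses Pauli webs \cite{Bombin}, Haah's module description of lattice codes \cite{Haah}, and the state-space view of group codes \cite{FT}.

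The usual fundamental theorem of matrix product states concerns direct sums of irreducible tensors \cite{FNW,CPSV,DCSP}. Versions with specified boundary conditions appear in \cite{Florido,HK}. Non-semisimple tensors are studied under stability hypotheses in \cite{Florido,GTM}, and the polynomial $z$ in our proof plays a similar part to those hypotheses. Our theorem compares the spaces obtained by letting the boundary vary, independently at each length.

Reductions of non-stabiliser states to few qubits occur in work of Reichardt \cite{Reichardt} and of Cai, Lu and Xia \cite{CLX}. The passage from the triangle node to conjunction is standard \cite{Vilmart}. Eisert, M\"uller and Gogolin \cite{EMG} use matrix mortality to prove that it is undecidable whether a repeated measurement has an impossible sequence of outcomes. Once Proposition~\ref{prop:univ} is available, their argument also yields undecidability with discarding. We give a different reduction, modelled on history states \cite{KSV}, which needs only stabiliser Kraus operators. Tilings are used to prove undecidability for two-dimensional tensor networks in \cite{Scarpa}.

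\section{Delayed diagrams}\label{sec:diag}

In this section, we recall the semantics of delays, define the simulation calculus, and state the main theorem. Proofs are collected in the appendices.

\subsection{Fragments}

Let $\CPM$ be the compact-closed category of completely positive maps between finite-dimensional systems. We regard a linear map $K$ as the map $\rho\mapsto K\rho K^\dagger$. The discard $\top$ is the trace, and its transpose $\bot$ prepares the identity matrix. Write $\Kr(\Phi)$ for the span of the Kraus operators of $\Phi$, or equivalently the support of its Choi matrix.

As in \cite{CVP,CdF}, we use the \textbf{purification order}: $\Phi\sq\Psi$ when $\Phi=(e\otimes1)\Theta$ and $\Psi=(\top\otimes1)\Theta$ for some map $\Theta$ and effect $e$. It makes $\CPM$ a discard bicategory, meaning that it respects $\circ$ and $\otimes$ and that every effect lies below $\top$. There is no other useful choice:

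\begin{lemma}\label{lem:order}
We have $\Phi\sq\Psi$ if and only if $\Kr(\Phi)\subseteq\Kr(\Psi)$. The only other preorder making $\CPM$ a discard bicategory relates all parallel maps.
\end{lemma}

We write $\approx$ when $\sq$ holds in both directions. In particular, $\approx$ ignores nonzero scalars.

\begin{definition}
A \textbf{stabiliser map} is a scalar multiple of a linear map built from the gates $H$, $S$, $\mathrm{CNOT}$ and the maps $\ket0$, $\bra0$. Let $G$ be a set of linear maps between systems of qubits. A \textbf{$d$-diagram} over $G$ is a string diagram, with cups and caps, built from these five generators, the elements of $G$, the discard, and one-qubit \textbf{delays} $\delta_1,\dots,\delta_d$. It is \textbf{pure} if it contains no discard. It is a \textbf{stabiliser diagram} if $G$ consists of stabiliser maps.
\end{definition}

Thus $G=\emptyset$ gives the stabiliser ZX-calculus, $G=\{T\}$ gives Clifford+T, and the set of all phase gates gives the full calculus. Whenever we speak of algorithms, $G$ is finite and has algebraic entries.

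\subsection{Behaviours}

A \textbf{box} $\Lambda\subseteq\Z^d$ is a product of nonempty finite intervals. A $d$-diagram $D\colon X\to Y$ determines a map $D_\Lambda\colon X^{\otimes\Lambda}\to Y^{\otimes\Lambda}$ in $\CPM$, defined compositionally. Each generator $\gamma$ other than a delay becomes $\gamma^{\otimes\Lambda}$, as do cups and caps. The delay $\delta_i$ joins the input at $x$ to the output at $x+e_i$ when both sites lie in $\Lambda$. It applies $\top$ to the remaining inputs and prepares $\bot$ on the remaining outputs.

\begin{definition}
An inequality $D\sq E$ between $d$-diagrams is \textbf{valid} if every box $\Lambda$ lies in a box $\Lambda'$ such that
\[
(1\otimes\top_{\Lambda'\setminus\Lambda})\circ D_{\Lambda'}\ \sq\ E_\Lambda\otimes\top_{\Lambda'\setminus\Lambda}.
\]
Two diagrams have the same \textbf{behaviour} if $D\approx E$ is valid.
\end{definition}

The family $(D_\Lambda)$ is \emph{monotone}: the displayed inequality holds with $E=D$ for all $\Lambda\subseteq\Lambda'$. For generators this follows from $\top\gamma\sq\top$ and $1\sq\bot\top$. By \cite[\S~4.1]{CdF}, monotone families are closed under $\circ$ and $\otimes$, and validity is a preorder respecting both. For $d=1$ we obtain the functor $\operatorname{St}(\CPM)\to\operatorname{Obs}_\Z(\CPM)$ of \cite[\S~4.4]{CdF}.

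\subsection{The simulation calculus}

A \textbf{$d$-machine} is a $(d-1)$-diagram $f\colon M\to M\otimes Y$. Its \textbf{feedback} $\fbk(f)\colon I\to Y$ is the $d$-diagram which returns each output qubit of $M$ to the corresponding input through $\delta_d$. Every $d$-diagram takes this form once its inputs are bent into outputs: cut it open at each occurrence of $\delta_d$. If the diagram is pure then so is the machine. We omit identities on $Y$, writing $hf$ for $(h\otimes1_Y)\circ f$ and $\top f$ for $(\top_M\otimes 1_Y)\circ f$.

\begin{definition}
The \textbf{simulation calculus} is defined by recursion on $d$. The relation $\vdash_0$ is the purification order on $0$-diagrams. For $d\ge1$, the relation $\vdash_d$ is the least preorder on $d$-diagrams which respects $\circ$ and $\otimes$, contains $\vdash_{d-1}$, and satisfies the following, for all $d$-machines $f\colon M\to M\otimes Y$ and $g\colon N\to N\otimes Y$.
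\begin{itemize}
\item \textbf{Naturality:} $\vdash_d\ \delta_d^{\otimes n}\circ D\approx D\circ\delta_d^{\otimes m}$ for each $(d-1)$-diagram $D$ from $m$ to $n$ qubits.
\item \textbf{Forward simulation:} for each $(d-1)$-diagram $h\colon M\to N$,
\[
\frac{\vdash_{d-1}\ hf\sq gh\qquad\quad\vdash_{d-1}\ \top f\sq\top hf}{\vdash_d\ \fbk(f)\sq\fbk(g)}.
\]
\item \textbf{Backward simulation:} for each $(d-1)$-diagram $h\colon N\to M$,
\[
\frac{\vdash_{d-1}\ fh\sq hg\qquad\quad\vdash_{d-1}\ f\bot\sq fh\bot}{\vdash_d\ \fbk(f)\sq\fbk(g)}.
\]
\end{itemize}
\end{definition}

In each rule, the first premise says that $g$ matches the steps of $f$ along $h$. The second says that $h$ loses none of the memory states which $f$ uses. Naturality gives the usual \textbf{sliding} equation $\fbk(rk)\approx\fbk(kr)$, for $(d-1)$-diagrams $r\colon N\to M$ and $k\colon M\to N\otimes Y$.

\begin{proposition}\label{prop:sound}
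Every derivable inequality is valid.
\end{proposition}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $G$ be finite with algebraic entries, and let $d\ge1$. Let $\mathcal L$ be either the class of all $d$-diagrams over $G$ or the class of pure ones. The following are equivalent:
\begin{enumerate}
\item the valid equations of $\mathcal L$ are recursively enumerable;
\item validity of inequalities in $\mathcal L$ is decidable;
\item the simulation calculus derives every valid inequality in $\mathcal L$;
\item either $G$ consists of stabiliser maps, or $d=1$ and $\mathcal L$ is the pure class.
\end{enumerate}
\end{theorem}

Condition ii implies i, and so does iii, by soundness. Theorems~\ref{thm:stab} and~\ref{thm:pure} show that iv implies ii and iii. Theorem~\ref{thm:undec} shows that i implies iv.

\section{Stabiliser behaviours}\label{sec:stab}

The behaviour of a stabiliser diagram is determined by the way finitely supported Pauli operators propagate through it. We first make this precise, and then use it to construct simulations.

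For a finite set $X$ of qubits, let $\PP_X$ be the group of Pauli operators on $X\times\Z^d$ which have finite support, including the phases $\pm1,\pm i$.

\begin{definition}
A \textbf{web relation} from $X$ to $Y$ is a translation-invariant subgroup $W\le\PP_X\times\PP_Y$ containing $(i,i)$. It is \textbf{consistent} if $(1,-1)\notin W$. Put $\overline W=W$ in that case, and $\overline W=\PP_X\times\PP_Y$ otherwise. Web relations compose as relations. We write $W^\circ$ for the converse of $W$, and $W\otimes W'$ for the set of pairs $(P\otimes P',Q\otimes Q')$ with $(P,Q)\in W$ and $(P',Q')\in W'$.
\end{definition}

Each stabiliser diagram $D$ has an adjoint $D^\dagger$. It is obtained by reflecting $D$, replacing each linear generator by its adjoint, and transposing discards and delays.

\begin{proposition}\label{prop:web}
Each stabiliser $d$-diagram $D$ has a web relation $W(D)=\overline{W(D)}$, such that:
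\begin{enumerate}
\item $W(E\circ D)=\overline{W(E)\circ W(D)}$, $\ W(D\otimes E)=\overline{W(D)\otimes W(E)}$ and $W(D^\dagger)=W(D)^\circ$;
\item $W(1)$ is the diagonal, while $W(\top)$ and $W(\bot)$ consist of the pairs $(\lambda,\lambda)$ of phases;
\item $D\sq E$ is valid if and only if $W(E)\subseteq W(D)$.
\end{enumerate}
\end{proposition}

A $d$-machine can thus be read as an automaton, whose states are Pauli operators on a $(d-1)$-dimensional layer of memory. To compare two such automata, we relate two states when they can be reached by the same word. There are infinitely many states, but by the Hilbert basis theorem words of bounded length suffice. The relation is therefore the web relation of a diagram, and we can use that diagram in the forward rule.

\begin{theorem}[Stabiliser completeness]\label{thm:stab}
For every $d$, each valid inequality between stabiliser $d$-diagrams is derivable, and validity is decidable.
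\end{theorem}

\begin{remark}
In this fragment the calculus is finite. Naturality is only needed for generators, cups and caps. Moreover, $\vdash_0$ is generated by the complete rules for stabiliser diagrams with discarding \cite{Backens,CJPV}, together with $1\sq\bot\top$ and $\top\bot\approx1$ on one qubit. Indeed, the second axiom identifies all nonzero scalars, as these are powers of $2$. The first gives $0\sq1$ for scalars, by composing with $\ket0$ and $\bra1$. It also gives $\ket{0\cdots0}\otimes\rho\sq\ket{0\cdots0}\otimes\bot$, and every inequality between nonzero stabiliser states has this form up to a Clifford unitary.
\end{remark}

\section{Beyond the stabiliser fragment}\label{sec:univ}

The remaining results need specific matrices to be expressed exactly, since an approximation need not have the right support. Any non-stabiliser generator is enough for this.

\begin{proposition}[Exact universality]\label{prop:univ}
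Suppose that $G$ contains a non-stabiliser map. Then there is a subfield $\K\subseteq\C$ such that, up to nonzero scalars, the pure $0$-diagrams over $G$ denote exactly the $2^n\times2^m$ matrices over $\K$. A diagram for a given integer matrix can be computed.
\end{proposition}

\section{Pure behaviours}\label{sec:pure}

A pure $1$-machine is a linear map $\sum_yA_y\otimes\ket y$, that is, the local tensor of a matrix product state. In this section, we determine when one such tensor satisfies all the constraints of another.

\begin{definition}
Fix a subfield $\K\subseteq\C$ and a finite alphabet. A \textbf{matrix product tensor} $A$ assigns to each letter $y$ an endomorphism $A_y$ of a finite-dimensional $\K$-vector space $M$. For a word $w=y_1\cdots y_n$, put $A_w=A_{y_1}\cdots A_{y_n}$. The \textbf{local spaces} of $A$ are
\[
V_n(A)=\Big\{\sum_{|w|=n}\varphi(A_w)\ket w\ \Big|\ \varphi\in\End(M)^*\Big\},\qquad n\ge1.
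\]
The tensor is \textbf{essential} if $\sum_y\im A_y=M$ and $\bigcap_y\ker A_y=0$. A \textbf{subquotient} of $A$ is a tensor isomorphic to the one induced on a quotient of two invariant subspaces. For a square matrix $J$, we write $A\otimes J$ for the tensor $(A_y\otimes J)_y$.
\end{definition}

Every tensor can be made essential by sliding, so the hypothesis below excludes no behaviours.

\begin{theorem}[Fundamental theorem]\label{thm:fund}
Let $A$ and $B$ be matrix product tensors, with $A$ essential. Then $V_n(A)\subseteq V_n(B)$ for all $n\ge1$ if and only if $A$ is a subquotient of $B\otimes J$ for some square matrix $J$ over $\K$.
\end{theorem}

If $A$ and $B$ are irreducible over $\C$, the composition factors of $B\otimes J$ on which some letter acts nontrivially are scalar multiples of $B$. We then recover the familiar conclusion $A_y=\lambda XB_yX^{-1}$. In general, $J$ is a hidden system which evolves without ever affecting the output. Passing to a quotient, passing to a subspace and removing $J$ each take one simulation rule, which yields:

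\begin{theorem}[Pure completeness]\label{thm:pure}
For every $G$, each valid inequality between pure $1$-diagrams is derivable. If $G$ is finite with algebraic entries, validity is decidable.
\end{theorem}

These derivations take place in the full calculus, since the premises of the rules mention discards.

\section{Undecidability}\label{sec:undec}

The local spaces of a pure machine have bounded dimension, which is what drives Theorem~\ref{thm:fund}. With discarding they can grow exponentially. In fact they can be the ranges of the operators $1-T$, where $T$ performs one step of a computation.

\begin{proposition}\label{prop:halt}
From a Turing machine one can compute a completely positive map $f\colon M\to M\otimes Y$ between systems of qubits, such that $\fbk(f)\approx\bot_Y$ is valid if and only if the machine never halts on the blank tape. The Kraus operators of $f$ are stabiliser maps with entries in $\{0,\pm1\}$, and the memory is classical except for one qubit.
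\end{proposition}

In two dimensions, tilings give the same conclusion without any discards. Together with exact universality, we obtain:

\begin{theorem}\label{thm:undec}
Suppose that $G$ contains a non-stabiliser map. For $d\ge1$, the valid equations between $d$-diagrams over $G$ are not recursively enumerable. For $d\ge2$, neither are those between pure $d$-diagrams.
\end{theorem}

\section{Conclusion}

We have determined which extensions of the qubit stabiliser calculus by linear generators remain axiomatisable when delays are added (Theorem~\ref{thm:main}). Whenever some effective system is complete, the two simulation rules are complete. This covers stabiliser networks in all dimensions (Theorem~\ref{thm:stab}) and all matrix product states and operators (Theorem~\ref{thm:pure}). For the universal calculus with discarding, the completeness problem has a negative answer (Theorem~\ref{thm:undec}), and by Lemma~\ref{lem:order} this cannot be repaired by choosing another nontrivial discard bicategory structure on $\CPM$.

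Two questions are left open. First, we have not classified extensions by \emph{mixed} generators whose purifications are unavailable, such as a Pauli channel with three errors. Second, our procedure for stabiliser diagrams terminates by a chain condition, which gives no useful bound on its running time. It would be interesting to know the complexity of the problem for each fixed $d$.

\appendix

\section{Proofs of Section~\ref{sec:diag}}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Comparing Choi matrices, $\Kr(\Phi)\subseteq\Kr(\Psi)$ holds exactly when $\lambda\Psi-\Phi$ is completely positive for some $\lambda>0$. This follows from $\Phi\sq\Psi$, since $\lambda\top-e$ is positive for large $\lambda$. Conversely, given $\lambda$, take
\[
\Theta=\ket0\bra0\otimes\Phi/\lambda+\ket1\bra1\otimes(\Psi-\Phi/\lambda),\qquad e(\rho)=\lambda\bra0\rho\ket0 .
\]

Any discard bicategory preorder $\le$ contains $\sq$, because $e\le\top$. Suppose that $\Phi\le\Psi$ but $\Kr(\Phi)\not\subseteq\Kr(\Psi)$. Bend both maps into states, and post-select on a vector orthogonal to the support of $\Psi$ but not to that of $\Phi$. After rescaling we get $1\le0$. Tensoring with this inequality puts every map below $0$, which lies below every map.
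\end{proof}

For a $d$-machine $f$, let $f^{(n)}\colon M\to M\otimes Y^{\otimes n}$ be its $n$-fold iterate. If $\Lambda\subseteq\Z^{d-1}$ is a box and $[\ell,r]$ has $n$ elements, the definition of $\delta_d$ gives
\begin{equation}\label{eq:unroll}
\fbk(f)_{\Lambda\times[\ell,r]}=(\top f^{(n)}\bot)_\Lambda .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
We use induction on $d$. A valid inequality between $(d-1)$-diagrams stays valid on $\Z^d$, since each side is evaluated on a box as a tensor power over the layers.

It suffices to check naturality for generators, cups and caps. For those other than delays, both sides are tensor products over lines in direction $d$, so we may take $d=1$. This case is the naturality of the delay proved in \cite[\S~4.4]{CdF}. For $\delta_i$ with $i<d$, both composites join $x$ to $x+e_i+e_d$ exactly when these two sites lie in the box, so they agree up to a positive scalar.

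The premises of the forward and backward rules give, respectively, the valid inequalities
\begin{align*}
\top f^{(n)}\bot&\sq\top hf^{(n)}\bot\sq\top g^{(n)}h\bot\sq\top g^{(n)}\bot,\\
\top f^{(n)}\bot&\sq\top f^{(n)}h\bot\sq\top hg^{(n)}\bot\sq\top g^{(n)}\bot,
\end{align*}
for every $n\ge1$. If $\Lambda'$ witnesses the outer inequality at $\Lambda$, then by \eqref{eq:unroll} the box $\Lambda'\times[\ell,r]$ witnesses $\fbk(f)\sq\fbk(g)$ at $\Lambda\times[\ell,r]$.
\end{proof}

\section{Proofs of Section~\ref{sec:stab}}

\begin{proof}[Proof of Proposition~\ref{prop:web}]
We first treat $d=0$, and then pass to the lattice.

\paragraph{i. Finite webs.}
Say that a web relation $W$ \emph{describes} a map $\Phi$ if, for some $c>0$ and all Pauli operators $P$,
\[
\Phi(P)=c\sum_{Q\,:\,(P,Q)\in W}Q .
\]
An inconsistent relation describes $0$, since the terms $Q$ and $-Q$ cancel. If $W$ is consistent, no two terms of the sum differ by a phase. In that case $\Phi\neq0$, and $\Phi$ determines $W$.

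A Clifford unitary $U$ is described by the pairs $(P,UPU^\dagger)$, the state $\ket0$ by the group generated by $(1,Z)$ and $(i,i)$, and $\top$ by the pairs $(\lambda,\lambda)$. Suppose that $W$ and $W'$ describe $\Phi$ and $\Psi$. Then $W\otimes W'$ describes $\Phi\otimes\Psi$, and by orthogonality of the Pauli basis $W^\circ$ describes $\Phi^\dagger$. Also $W'\circ W$ describes $\Psi\Phi$, because the middle terms witnessing a given pair of $W'\circ W$ form a coset of
\[
\{Q\mid(1,Q)\in W,\ (Q,1)\in W'\},
\]
and so their number is constant. Cups and caps are stabiliser maps. Hence each stabiliser $0$-diagram is described by a unique $W=\overline W$, and the first two claims hold.

\paragraph{ii. The order.}
The third claim is immediate if either map is zero. Otherwise, the Choi matrix of $\Phi$ is a positive multiple of the sum of the elements of the group $\{\bar P\otimes Q\mid(P,Q)\in W\}$, where $\bar P$ is the complex conjugate. This group determines $W$, and the sum is proportional to the projector $\Pi$ onto its fixed space. A Pauli operator $s$ fixes that space pointwise if and only if it belongs to the group, as one sees by computing $\operatorname{tr}(s\Pi)$. So inclusion of supports is reverse inclusion of web relations.

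\paragraph{iii. The lattice.}
By the case $d=0$, the inequality $(1\otimes\top)D_{\Lambda'}\sq E_\Lambda\otimes\top$ is equivalent to $W(E_\Lambda)\subseteq W(D_{\Lambda'})$, where Pauli operators are extended by the identity. In particular, monotonicity says that $W(D_\Lambda)$ increases with $\Lambda$. Put $W(D)=\bigcup_\Lambda W(D_\Lambda)$, which is translation-invariant. Directed unions commute with composition, tensor product, converse and $W\mapsto\overline W$, giving the first two claims. The third follows because each $W(E_\Lambda)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We use induction on $d$. The case $d=0$ holds by definition and linear algebra. Let $d\ge1$. By the induction hypothesis and Proposition~\ref{prop:web}, each inclusion between web relations of $(d-1)$-diagrams can be tested, and gives a derivable inequality when it holds. Bending wires preserves and reflects both validity and derivability. So we consider an inequality $\fbk(f)\sq\fbk(g)$, for $d$-machines with memories $M$ and $N$.

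The Pauli group of a layer, modulo its four phases, is a finitely generated module over the Noetherian ring $\F_2[\Z^{d-1}]$. This gives the \emph{chain condition}: each ascending chain of translation-invariant subgroups of such a group, or of a product of two, is eventually constant.

We proceed in five steps:
\begin{enumerate}
\item describe the behaviour of a machine by transitions;
\item reduce both machines by sliding;
\item trim $g$ by a backward simulation;
\item construct a forward simulation;
\item extract an algorithm.
\end{enumerate}

\paragraph{i. Transitions.}
Write $u\step pv$ in $f$ when $(u,v\otimes p)\in W(f)$. For $q=p_1\otimes\dots\otimes p_n$ with $n\ge1$, write $u\step qv$ when there is a path $u\step{p_1}\cdots\step{p_n}v$. If $u\step pv$ and $\lambda$ is a phase, then $\lambda u\step p\lambda v$ and $u\step{\lambda p}\lambda^{-1}v$. So the existence of a path does not depend on how phases are shared among the factors of $q$. For fixed $n$, the triples $(u,q,v)$ with $u\step qv$ form a group.

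Let $\Stab(f)$ consist of the Pauli operators $q$ on $Y\times\Z^d$ such that $1\step q1$ across some interval of layers containing the support of $q$. Since $1\step11$, the interval can always be enlarged. By \eqref{eq:unroll} and Proposition~\ref{prop:web},
\[
W(\fbk(f))=\overline{\{(\lambda,\lambda q)\mid q\in\Stab(f),\ \lambda\text{ a phase}\}}.
\]
Hence, if $-1\notin\Stab(f)$, our inequality is valid exactly when $\Stab(g)\subseteq\Stab(f)$.

\paragraph{ii. Reduction.}
Put $\In(f)=\{u\mid u\step11\}$ and $\Out(f)=\{v\mid1\step1v\}$, using single steps. Call $f$ \emph{reduced} if these groups coincide. We show that $f$ can be made reduced by sliding.

Every subgroup $W$ of a product satisfies $W\circ W^\circ\circ W=W$, since
\[
(a,b)(a',b)^{-1}(a',b')=(a,b').
\]
So $FF^\dagger F\approx F$ is derivable for each $(d-1)$-diagram $F$.

Suppose that $\Out(f)\not\subseteq\In(f)$. Let $F\colon M\otimes Y\to M$ be $f$ with $Y$ bent into an input, and put $e=FF^\dagger$. Then $ef\approx f$, so sliding gives $\fbk(f)\approx\fbk(fe)$. The relation $W(e)$ contains $(v,1)$ for every $v\in\Out(f)$. Thus $\In(fe)$ and $\Out(fe)$ both contain $\Out(f)$, and we replace $f$ by $fe$.

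Suppose instead that $\In(f)\not\subseteq\Out(f)$, and put $e=f^\dagger f$. Then $fe\approx f$, so $\fbk(f)\approx\fbk(ef)$. Now $W(e)$ contains $(1,u)$ for every $u\in\In(f)$. Thus $\In(ef)$ and $\Out(ef)$ both contain $\In(f)$, and we replace $f$ by $ef$.

Each replacement strictly enlarges $\In(f)\cap\Out(f)$. By the chain condition we reach a reduced machine. We reduce $g$ in the same way.

If $W(f)$ is now inconsistent, then $f\approx0$, and the forward rule with $h=0$ derives the inequality. Assume that it is consistent, and put $S_f=\In(f)=\Out(f)$, so that $-1\notin S_f$. We have:
\begin{itemize}
\item[(R1)] If $u\step qv$ and $s,s'\in S_f$, then $us\step qvs'$.
\item[(R2)] If $u\step qv$ and $u'\step qv'$, then $u^{-1}u'\in S_f$ if and only if $v^{-1}v'\in S_f$.
\item[(R3)] If $q\in\Stab(f)$, then $1\step q1$ across \emph{every} nonempty interval containing its support. Moreover $-1\notin\Stab(f)$.
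\end{itemize}
For (R1), multiply by a path from $s$ to $s'$ labelled $1$. For (R2), divide the two triples to obtain a path labelled $1$, and consider one step $a\step1b$ of it. If $a\in\In(f)$, dividing by $a\step11$ gives $b\in\Out(f)$, and the converse is symmetric. For (R3), take a path across a larger interval, labelled $1$ outside the given one. Its states at the ends of the given interval lie in $S_f$ by (R2), and (R1) replaces them by $1$. Finally, a single step $1\step{-1}1$ would give $-1\in S_f$.

If $W(g)$ is inconsistent, then $-1\in\Stab(g)$ and the inequality is invalid. So assume that $W(g)$ is consistent too, and hence that (R1)--(R3) hold for $g$.

\paragraph{iii. Trimming.}
For $n\ge1$, let $\Sigma_n$ be the group of states $v$ of $g$ such that $v\step r1$ for some $r$ of length $n$. These groups increase with $n$, and $\Sigma_nS_g=\Sigma_n$ by (R1). Put $c_n=\top g^{(n)}$ and $e_n=c_n^\dagger c_n$. By (R1) and (R2),
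\[
W(e_n)=\{(v,vs)\mid v\in\Sigma_n,\ s\in S_g\}.
\]
By the chain condition, choose $n$ with $e_n\approx e_{n+1}$, so that $\Sigma_n=\Sigma_{n+1}$. Put $g'=e_ng$. By (R1), the transitions of $g'$ are exactly those transitions of $g$ which end in $\Sigma_n$. Each of them starts in $\Sigma_{n+1}=\Sigma_n$, so (R1) also gives $g'e_n\approx g'$. Therefore $g'e_n\approx e_ng$ and $g'\bot\approx g'e_n\bot$. The backward rule with $h=e_n$ derives
\[
\fbk(g')\sq\fbk(g).
\]

\paragraph{iv. The forward simulation.}
For $m\ge1$, put $a_m=f^{(m)}\bot\colon I\to M\otimes Y^{\otimes m}$ and $b_m=g'^{(m)}\bot\colon I\to Y^{\otimes m}\otimes N$, with the outputs ordered as shown. Define
\[
h_m=(a_m^\dagger\otimes1_N)\circ(1_M\otimes b_m)\colon M\to N.
\]
Then $W(h_m)=\overline{H_m}$, where
\[
H_m=\{(u,u')\mid 1\step qu\text{ in $f$ and }1\step qu'\text{ in $g'$, for some $q$ of length $m$}\}.
\]
Prefixing the step $1\step11$ shows that $H_m\subseteq H_{m+1}$. Choose $m$ with $h_m\approx h_{m+1}$, and put $h=h_m$.

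Suppose now that the inequality is valid, so that $\Stab(g)\subseteq\Stab(f)$. We verify the premises of the forward rule for $f$, $g'$ and $h$.

Let $(u,1)\in H_k$ for some $k$, witnessed by $q$. Then $q\in\Stab(g)\subseteq\Stab(f)$, so $1\step q1$ in $f$ by (R3). Hence $u\in S_f$ by (R2). In particular $(-1,1)\notin H_k$. So each $H_k$ is consistent, and $W(h)=H_m=H_{m+1}$. After moving phases, each element of $W(\top hf)$ has the form $(u_0,p)$, where $u_0\step pu$ in $f$ and $(u,1)\in H_m$. Since $u\in S_f$, we get $u_0\step p1$ by (R1). The composite relation is thus contained in the consistent relation $W(\top f)$, which proves $\top f\sq\top hf$.

Next, let $(u,u')\in H_m$ be witnessed by $q$, and let $u'\step pv'$ in $g'$. Since $v'\in\Sigma_n$, we have $v'\step r1$ in $g$ for some $r$. So $q\otimes p\otimes r\in\Stab(g)\subseteq\Stab(f)$, and by (R3) there is a path
\[
1\step qu_1\step pv\step r1\qquad\text{in }f.
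\]
By (R2) we have $u_1^{-1}u\in S_f$, so $u\step pv$ by (R1). The word $q\otimes p$ witnesses $(v,v')\in H_{m+1}=H_m$. Hence $W(g'h)\subseteq W(hf)$, which proves $hf\sq g'h$.

The forward rule derives $\fbk(f)\sq\fbk(g')$. With step iii, this proves completeness.

\paragraph{v. The algorithm.}
The groups $\In(f)$ and $\Out(f)$ are read off from the web relations of the states $(\top_{M\otimes Y}\circ f)^\dagger$ and $(1_M\otimes\top_Y)f\bot$. So every test made in constructing $h$ is an inequality between $(d-1)$-diagrams. The construction terminates whether or not the given inequality is valid. Having found $h$, test the two premises of the forward rule. If they hold, the inequality is valid by soundness. Otherwise it is invalid by step iv.
\end{proof}

\section{Proofs of Section~\ref{sec:univ}}

\begin{proof}[Proof of Proposition~\ref{prop:univ}]
By bending wires, regard linear maps as functions $\F_2^n\to\C$. Call a function \emph{available} if a pure $0$-diagram denotes a nonzero multiple of it. Copying, negation, parity, constants, $\bra0+\bra1$ and $Z$ are stabiliser maps. So available functions are closed under pointwise products, substitution of affine forms for variables, summation over a variable, and multiplication by $(-1)^x$.

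\paragraph{i. A function of two bits with exactly one zero.}
Choose an available non-stabiliser function $\psi$ with the least number $n$ of variables.

If $n=1$, we may take $\psi=(1,a)$ with $a\neq0$ and $a^4\ne1$. The function
\[
\mu(x,y)=\sum_t(-1)^t\,\psi(x\oplus t)\,\psi(y\oplus t)\,\psi(t)^2=a^{x+y}-a^{4-x-y}
\]
is available. Its values for $x+y=0,1,2$ are $1-a^4$, $a-a^3$ and $0$, and only the last vanishes.

If $n\ge2$, write $\psi=\ket0\psi_0+\ket1\psi_1$. By minimality $\psi_0$ and $\psi_1$ are stabiliser states, and neither is zero, as otherwise $\psi$ would be one too. After a Clifford unitary on the last $n-1$ qubits, we may assume that $\psi_0=\ket{0\cdots0}$. Using $\mathrm{CNOT}$ gates controlled by the first qubit, we may also assume that $\psi_1(0\cdots0)\ne0$. If this is the only nonzero value of $\psi_1$, then $\psi$ is a one-qubit state tensored with $\ket{0\cdots0}$, contradicting minimality. So $\psi_1(e)\neq0$ for some $e\ne0$. Then $\mu(x,y)=\psi(x,ye)$ vanishes only at $(0,1)$.

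In either case, after negating a variable if necessary, an available function $\mu$ vanishes exactly at $(1,1)$.

\paragraph{ii. Integer matrices.}
The product $\mu(x,y)\,\mu(x\oplus1,0)\,\mu(0,y\oplus1)$ vanishes at $(1,1)$, and equals $\mu(0,0)\mu(1,0)\mu(0,1)$ at the other three points. So $\nu(x,y)=1-xy$ is available, and so is
\[
\nu(z,x\oplus1)\,\nu(z,y\oplus1)\,\nu(x\oplus z,y\oplus z),
\]
which is the indicator function of $z=xy$. A Boolean circuit has a unique evaluation on each input. Multiplying the indicators of its gates, fixing the output to $1$ and summing over the internal wires thus makes every $\{0,1\}$-valued function available. Every integer-valued function has the form $\sum_{s,k}(-1)^s\chi(x,s,k)$, where $\chi$ is $\{0,1\}$-valued, $s$ is a bit and $k$ is a bit string. Given a diagram for $\nu$, all these constructions are effective.

\paragraph{iii. The field.}
Let $\K=\{a\in\C\mid(1,a)\text{ is available}\}$. Applying integer matrices to $(1,a)\otimes(1,b)$ yields $(1,a-b)$ and $(1,ab)$. Negating the variable turns $(1,a)$ into a multiple of $(1,a^{-1})$ when $a\neq0$. So $\K$ is a field. Any two entries of an available function can be selected by an integer matrix, so the ratios of its nonzero entries lie in $\K$. Conversely, a function with entries $a_1,\dots,a_r\in\K$ is the image of $\bigotimes_j(1,a_j)$ under an integer matrix.
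\end{proof}

\section{Proofs of Section~\ref{sec:pure}}

\begin{proof}[Proof of Theorem~\ref{thm:fund}]
Let $A$ act on $M$ and $B$ on $N$. The annihilator of $V_n(A)$ consists of the homogeneous noncommutative polynomials $p$ of degree $n$ with $p(A)=0$. So the inclusions of local spaces say that
\begin{equation}\label{eq:ideal}
p(B)=0\ \Longrightarrow\ p(A)=0\qquad\text{for all homogeneous $p$ of positive degree.}
\end{equation}
Since $p(B\otimes J)=p(B)\otimes J^{\deg p}$, every subquotient of $B\otimes J$ has this property.

Conversely, assume \eqref{eq:ideal} and $M\neq0$. We construct:
\begin{enumerate}
\item a homogeneous polynomial $z$ through which the identity of $M$ factors;
\item a linearly recurrent sequence of maps sending $z(B)B_wz(B)$ to $z(A)A_wz(A)$;
\item a linearly recurrent sequence of maps sending $B_w$ to $A_w$;
\item the subquotient.
\end{enumerate}

\paragraph{i. The polynomial.}
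Call a composition factor $Q$ of $A$ \emph{active} if some letter acts on it by a nonzero map. As $A$ is essential, its simple quotients and simple invariant subspaces are active.

On an active factor, some nonempty word is not nilpotent. Indeed, Levitzki's theorem \cite[\S~2.1]{RR} states that a semigroup of nilpotent matrices is simultaneously strictly triangularisable. If all nonempty words were nilpotent, the letters would therefore have a nonzero common kernel, and by simplicity it would be all of $Q$.

Choose such a word for each active factor, and let $k$ be a common multiple of their lengths. In the space of homogeneous polynomials of degree $k$, those nilpotent on a given active factor form a proper algebraic subset. Since $\K$ is infinite, some $z$ lies outside all these subsets. Put $C=A\oplus B$. Replacing $z$ by a power, and $k$ by its degree, we may assume that $z(C)$ is injective on its own image. It still acts by a nonzero map on every active factor.

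The invariant subspace $\sum_b\im(A_bz(A))$, where $b$ ranges over all words including the empty one, equals $M$. Otherwise $z$ would vanish on a simple quotient. Likewise, the invariant subspace $\bigcap_a\ker(z(A)A_a)$ is zero, as otherwise $z$ would vanish on a simple invariant subspace. Hence there are finitely many words $a_i,b_j$ and maps $X_i,Y_j\in\End(M)$ with
\begin{equation}\label{eq:unit}
\sum_iX_i\,z(A)A_{a_i}=1_M=\sum_jA_{b_j}z(A)\,Y_j .
\end{equation}

\paragraph{ii. Words enclosed by $z$.}
For $n\ge0$, let $U_n$ be the span of the maps $z(C)C_wz(C)$ with $|w|=n$. Left multiplication by $z(C)$ maps $U_n$ injectively into $U_{n+k}$. The dimensions are bounded, so there is an $n_0$ such that
\[
U_{n+k}=z(C)\,U_n\qquad\text{for all }n\ge n_0.
\]
Each element of $U_n$ has the form $p(A)\oplus p(B)$ with $p$ homogeneous of degree $n+2k$. By \eqref{eq:ideal}, its second component determines the first. For $n<n_0+k$, we can therefore choose linear maps $\psi_n\colon\End(N)\to\End(M)$ with
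\begin{equation}\label{eq:psi}
\psi_n(X')=X\qquad\text{whenever }X\oplus X'\in U_n .
\end{equation}
Choose $R\in\End(N)$ such that $Rz(B)$ is the identity on $\im z(B)$. For $n\ge n_0$, define recursively
\[
\psi_{n+k}(X')=z(A)\,\psi_n(RX').
\]
Then \eqref{eq:psi} holds for all $n$, by induction. Indeed, an element of $U_{n+k}$ equals $z(A)X\oplus z(B)X'$ with $X\oplus X'\in U_n$, and $Rz(B)X'=X'$ because $\im X'\subseteq\im z(B)$.

Let $\chi$ be the characteristic polynomial of the linear operator $\psi\mapsto z(A)\psi(R\,\cdot\,)$. By the Cayley--Hamilton theorem, the sequence $(\psi_n)_{n\ge0}$ satisfies the linear recurrence with monic characteristic polynomial $\pi(t)=t^{n_0}\chi(t^k)$.

\paragraph{iii. All words.}
Define
\[
\varphi_n(X')=\sum_{i,j}X_i\;\psi_{|a_i|+n+|b_j|}\big(z(B)B_{a_i}X'B_{b_j}z(B)\big)\;Y_j .
\]
By \eqref{eq:unit} and \eqref{eq:psi}, we have $\varphi_{|w|}(B_w)=A_w$ for every word $w$, including the empty one. The sequence $(\varphi_n)$ is a sum of fixed linear images of shifts of $(\psi_n)$, so it satisfies the same recurrence. Let $J_0$ be the companion matrix of $\pi$, of size $r$, so that $\K[J_0]\cong\K[t]/(\pi)$. There is then a well-defined linear map
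\[
\Phi\colon\End(N)\otimes\K[J_0]\to\End(M),\qquad\Phi(X'\otimes J_0^n)=\varphi_n(X').
\]
It sends $(B\otimes J_0)_w$ to $A_w$ for every $w$.

\paragraph{iv. The subquotient.}
Let each letter $y$ act on $\End(N\otimes\K^r)\otimes M$ by multiplying the first factor on the left by $B_y\otimes J_0$. This tensor is a direct sum of copies of $B\otimes J_0$, and so is isomorphic to $B\otimes J$ with $J=J_0\otimes1$. Let $\mathcal A$ be the span of all the matrices $(B\otimes J_0)_w$. Then $\mathcal A\otimes M$ is an invariant subspace. The map $X\otimes v\mapsto\Phi(X)v$ intertwines the action on it with $A$, by step iii. It is surjective because $\Phi(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
By Theorem~\ref{thm:stab}, we may assume that $G$ contains a non-stabiliser map. Let $\K$ be the field of Proposition~\ref{prop:univ}. Every matrix product tensor over $\K$, with letters indexing the basis of $Y$, defines a pure machine once we pad its memory with zeros to make the dimension a power of two. We pad maps between memories in the same way. Padding respects composition, so sliding applies to memories of any dimension, and it shows that the choice of padding is immaterial. We must derive a given valid inequality $\fbk(A)\sq\fbk(B)$, where $B$ acts on a system of qubits.

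\paragraph{i. Making $A$ essential.}
If $M'=\sum_y\im A_y$ is a proper subspace of $M$, every $A_y$ factors through the inclusion $M'\to M$. Sliding the inclusion replaces $A$ by its restriction to $M'$. If $M''=\bigcap_y\ker A_y$ is nonzero, every $A_y$ factors through the projection $M\to M/M''$. Sliding the projection replaces $A$ by its quotient. Each step lowers the dimension, so we may assume that $A$ is essential.

\paragraph{ii. Local spaces.}
List the sites of an interval from last to first. The support of $\fbk(B)_{[1,n]}$ is the complex span of $V_n(B)$. The marginal on $[1,n]$ of a larger window of $\fbk(A)$ has support spanned by the vectors
\[
\sum_{|w|=n}\varphi(A_aA_wA_b)\ket w,
\]
where $a$ and $b$ range over words of two fixed lengths. As $A$ is essential, the $A_a$ are jointly injective and the $A_b$ are jointly surjective. So these vectors span $V_n(A)$. The inequality is therefore valid exactly when $V_n(A)\subseteq V_n(B)$ for all $n$.

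\paragraph{iii. The derivation.}
Theorem~\ref{thm:fund} gives a tensor $A'$, a surjective intertwiner $s\colon A'\to A$ and an injective intertwiner $j\colon A'\to B\otimes J$. By padding $J$, we may take its size to be a power of two. We derive
\[
\fbk(A)\ \sq\ \fbk(A')\ \sq\ \fbk(B\otimes J)\ \sq\ \fbk(B).
\]
The first inequality is the backward rule with $h=s$, since $As=sA'$ and surjectivity gives $A\bot\approx As\bot$. The second is the forward rule with $h=j$, since $jA'=(B\otimes J)j$ and injectivity gives $\top A'\approx\top jA'$. The third is the forward rule with $h=1_N\otimes\top$, since $h(B\otimes J)=B\otimes(\top J)\sq B\otimes\top=Bh$ and $\top h=\top$.

\paragraph{iv. Decidability.}
For finite algebraic $G$, the relation $\vdash_0$ is decidable. The valid inequalities can thus be enumerated, by listing derivations. The invalid ones can be enumerated too: make $A$ essential and search for $n$ with $V_n(A)\not\subseteq V_n(B)$.
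\end{proof}

\section{Proofs of Section~\ref{sec:undec}}

\begin{proof}[Proof of Proposition~\ref{prop:halt}]
The inequality $\fbk(f)\sq\bot$ is always valid. The converse is valid exactly when every window $\fbk(f)_{[1,n]}$ has full support. We arrange for this to fail precisely when the Turing machine halts. We may assume that the machine is deterministic, never moves left of its first cell, and leaves halting configurations unchanged.

\paragraph{i. A clocked computation.}
Let $\Gamma$ be an alphabet for words with two tracks. In a \emph{well-formed} word, the first track is a configuration of the machine and the second has exactly one marked position. Define a length-preserving partial function $T$ on well-formed words as follows.
\begin{itemize}
\item If the mark is not in the last position, move it one place to the right and advance the configuration by one step, provided that the head stays inside the word.
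\item If the mark is in the last position and the configuration is halting, reset to the initial configuration with the mark in the first position.
\end{itemize}
In all other cases, including on the empty word, $T$ is undefined.

A cycle of $T$ must contain a reset. Between one reset and the next, it follows the computation from the blank tape to a halting configuration. Conversely, if the machine halts after $s$ steps, then $T$ has a cycle on words of length $s+1$.

Let $T_k$ be the operator on $\C^{\Gamma^k}$ which sends $\ket x$ to $\ket{Tx}$, or to $0$ if $Tx$ is undefined. If $T$ has no cycle in $\Gamma^k$, then $T_k$ is nilpotent and $1-T_k$ is invertible. Otherwise $1-T_k$ kills the sum over a cycle. Hence the machine never halts if and only if $1-T_k$ is surjective for every $k\ge0$.

\paragraph{ii. The process.}
The graph of $T$ is a regular language over $\Gamma\times\Gamma$, and so its domain is regular. We can therefore compute a complete deterministic automaton over $\Gamma\times\Gamma$, with states $Q$, initial state $q_0$ and two disjoint sets $F_1,F_0\subseteq Q$, as follows. The pair $(x,y)$ leads to $F_1$ exactly when $y=Tx$. It leads to $F_0$ exactly when $y=x$ and $Tx$ is undefined.

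The memory of $f$ is a register with basis $Q\sqcup\{L,R\}$, padded with unused states, together with one qubit. The output has basis $\Gamma\sqcup\{\#\}$. We make its dimension a power of two by adding letters to $\Gamma$ which occur in no well-formed word. With $\ket\pm=\ket0\pm\ket1$, the Kraus operators are
\begin{align*}
&\ket{q\cdot(a,b)}\bra q\otimes\big(\ket0\bra0\otimes\ket a+\ket1\bra1\otimes\ket b\big)&&(q\in Q;\ a,b\in\Gamma),\\
&\ket{s'}\bra s\otimes\ket+\bra-\otimes\ket\#&&(s\in F_1;\ s'\in\{q_0,R\}),\\
&\ket{s'}\bra s\otimes\ket+\bra0\otimes\ket\#&&(s\in F_0\cup\{L\};\ s'\in\{q_0,R\}),\\
&\ket s\bra s\otimes1\otimes\ket a&&(s\in\{L,R\};\ a\in\Gamma).
\end{align*}
Each is a stabiliser map. For the first, prepare $\ket a$ and apply a $\mathrm{CNOT}$ from the memory qubit to each bit at which $a$ and $b$ differ.

\paragraph{iii. Its windows.}
The support of a window is spanned by the vectors obtained from a basis vector of the memory, a sequence of Kraus operators, and a basis covector of the memory. Each such vector has the symbol $\#$ at a definite set of positions. So the support is a direct sum over these patterns.

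Consider a block of length $k$ between two consecutive symbols $\#$, in a nonzero spanning vector. The state $R$ never emits $\#$, so the block begins with memory $\ket{q_0}\ket+$. After reading a pair $(x,y)$, the memory qubit and the block are in the state $\ket0\ket x+\ket1\ket y$. The next $\#$ leaves $\ket x-\ket{Tx}$ if the automaton is in $F_1$, and $\ket x$ if it is in $F_0$. In both cases the block carries $(1-T_k)\ket x$. Every $x\in\Gamma^k$ occurs, and different blocks are chosen independently.

Using the states $L$ and $R$, the segments before the first $\#$ and after the last can be arbitrary words over $\Gamma$, as can a window without any $\#$. So if every $1-T_k$ is surjective, every window has full support. If some $1-T_k$ is not surjective, then the window of length $k+2$ does not have full support in the pattern $\#\Gamma^k\#$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
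Let $K_1,\dots,K_r$ be the Kraus operators of Proposition~\ref{prop:halt}. By Proposition~\ref{prop:univ}, we can compute a diagram over $G$ for the integer matrix $\sum_jK_j\otimes\ket j$. Discarding the last factor gives $f$, up to a positive scalar. This reduces non-halting to validity of equations between $1$-diagrams.

For the pure case, take a finite set of Wang tiles, with colours encoded as bit strings. Its indicator function is an integer tensor with four legs, for which we can compute a pure diagram. Join the east leg to the west leg through $\delta_1$, and the north leg to the south leg through $\delta_2$, obtaining a closed pure $2$-diagram $D$. Up to a positive factor, $D_\Lambda$ is the sum, over colourings of the boundary of $\Lambda$, of the squared number of tilings with that boundary. So $D\approx1$ is valid exactly when every rectangle can be tiled. By compactness, this means that the plane can be tiled. The tile sets which fail to tile some rectangle are recursively enumerable, and by Berger's theorem \cite{Berger} tileability of the plane is undecidable. Hence the tile sets which do tile the plane are not recursively enumerable.

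In both reductions, validity means that every window has full support. On a lattice of higher dimension, each window of the same diagram is a tensor power of a window already considered. So the reductions apply for all larger $d$.
\end{proof}

\end{document}
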